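\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Psh}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\CAlg}{\mathrm{CAlg}}
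\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[Identities between higher paths]{Identities between higher paths in locally cartesian closed quasicategories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N60 (primary); 03B38, 55P43, 55P60 (secondary)}

\begin{abstract}
We prove that a locally cartesian closed quasicategory, and hence a model of Martin-L\"of type theory with function extensionality, is either truncated or satisfies, up to torsion, only those identities between higher paths in simply connected contexts that hold in spaces. We also determine exactly when it satisfies no additional identity at all.
\end{abstract}
\maketitle

\section*{Introduction}

Kapulkin \cite{Kap17} showed that every model of intensional Martin-L\"of type theory with $\mathsf\Pi$-, $\mathsf\Sigma$-, and $\mathsf{Id}$-types and function extensionality presents a locally cartesian closed quasicategory. The internal language conjecture \cite{KL18}, which asks that this be an equivalence of homotopy theories, has since been proved for finite limits \cite{KS19}, for dependent products \cite{NU22,Che25,Pet26}, and for univalent universes \cite{Mar26,Pet26}. These theorems identify the class of all models. They leave open how much of the homotopy theory of spaces a single model is obliged to contain.

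The most basic part of that homotopy theory is the algebra of paths. Every type carries composition of loops, Whitehead products, and in general one operation for each element of a homotopy group of a finite complex (cf.\ \cite{Uem17}). A model may satisfy identities between these operations that fail in spaces. The groupoid model \cite{HoS98} does so for a trivial reason: it has no paths above dimension one. In the absence of dependent products there are many untruncated examples, such as stable quasicategories, where all Whitehead products vanish. In their presence, particular principles like decidable equality are known to imply uniqueness of identity proofs \cite{Hed98}, but we know of no general result on which identities can be imposed. For the simply typed $\lambda$-calculus the analogous question was settled by Statman and Simpson \cite{Sta82,Sim95}: a cartesian closed category is a preorder or satisfies no equations beyond $\beta\eta$.

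We answer the question for identity types in simply connected contexts. An identity between parallel $n$-dimensional paths is an element $\alpha$ of a group $\pi_n(A)$, where $A$ is a finite complex. For simply connected $A$, we prove that \emph{imposing $\alpha$ on all types forces them to be $N$-types, for some $N$, if and only if $\alpha$ has infinite order}. Thus every untruncated model has the rational path algebra of spaces. For group laws, iterated Whitehead products, and the Hopf map, we find the exact value of $N$. Torsion identities need not truncate a model, but an identity of order divisible by $p$ forces a finite complex with nonzero mod $p$ homology to become invisible. It follows that a model is complete for simply connected path algebra precisely when no finite complex with nonzero homology is invisible to it.

The proof turns an untruncated model into a nonzero $E_\infty$-ring spectrum that inherits a given identity. Dependent products enter through an iterated fiberwise double dualization, similar in spirit to the tower of Dror and Dwyer \cite{DD77}. By May's nilpotence conjecture, a theorem of Hopkins published by Mathew, Naumann, and Noel \cite{MNN15}, the ring has nonzero homology over some field. Over a field, cochain algebras detect homotopy classes, as in the work of Sullivan \cite{Sul77} and Mandell \cite{Man01}.

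Section~\ref{sec:background} fixes the terminology and states the results. Section~\ref{sec:groups} treats group laws, where an elementary argument is available. The double dualization is carried out in Section~\ref{sec:acyclic}, the ring spectrum is built in Section~\ref{sec:ring}, and the identities that a ring spectrum can satisfy are studied in Section~\ref{sec:detect}. The theorems are deduced in Section~\ref{sec:proof}.

\section{Background and statement of the main theorem}\label{sec:background}

We first recall what we need about locally cartesian closed quasicategories, then define the identities under consideration, and finally state our results.

\subsection{Locally cartesian closed quasicategories}

A quasicategory is \textbf{locally cartesian closed} if it has finite limits and every pullback functor $f^*$ has a right adjoint $f_*$. Throughout, $\C$ is such a quasicategory. Enlarging the universe if necessary, we assume that it is small. All limits, colimits, and commutative diagrams are meant in the homotopy coherent sense \cite{Lur09}.

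We write $\Gamma X=\Map(1,X)$. Every mapping space of $\C$, or of one of its slices, has the form $\Gamma Z$. Indeed, for $X$ and $Y$ over $\Delta$, the space $\Map_\Delta(Y,X)$ is $\Gamma$ of the dependent product of $Y\times_\Delta X\to Y$ along $Y\to1$. We call $\C$ \textbf{$N$-truncated} if all these spaces are $N$-truncated, and \textbf{truncated} if this holds for some $N$. For a finite complex $K$, the cotensor $X^K$ is a finite limit, and $\Gamma(X^K)=\Map(K,\Gamma X)$.

Let $\Psh(\C)$ be the quasicategory of presheaves of spaces on $\C$. We identify objects of $\C$ with representable presheaves, and spaces with constant presheaves. The Yoneda embedding preserves finite limits, as well as exponentials in all slices. Colimits in $\Psh(\C)$ are stable under pullback. The functor $\Gamma$ extends to presheaves as evaluation at $1$, and for a space $K$, a map $K\to X$ is the same as a map $K\to\Gamma X$.

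\subsection{Laws}

\begin{definition}
A \textbf{law} is a map $j\colon A\to B$ of finite complexes. A space $S$ \textbf{satisfies} $j$ if every map $A\to S$ extends along $j$ up to homotopy. We say that $\C$ satisfies $j$ if all of its mapping spaces do.
\end{definition}

\begin{lemma}\label{lem:scheme}
$\C$ satisfies $j\colon A\to B$ if and only if $j^*\colon X^B\to X^A$ has a section for every object $X$ of every slice of $\C$.
\end{lemma}

\begin{proof}
A section of $j^*$ shows that each $\Map(Y,X)$ satisfies $j$. Conversely, let $X$ lie over $\Delta$. The identity of $X^A$ corresponds to a map $A\to\Map_\Delta(X^A,X)$, and an extension of this map to $B$ is a section of $j^*$.
\end{proof}

Suppose that $\C$ is the localization of a model of type theory. Its slices are presented by types in context, diagonals are presented by identity types, and a type has a section in $\C$ exactly when it has a term \cite{AKL15,Kap17}. The object $X^A$ is presented by a context with a point of $X$ for each vertex of $A$, a path for each edge, a path between paths for each $2$-cell, and so on. By Lemma~\ref{lem:scheme}, a law is therefore an axiom scheme, asserted for every type $X$ in every context. Likewise, $\C$ is $N$-truncated if and only if every type is an $N$-type. All our results can be read in this way.

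\begin{examples}\leavevmode\label{ex:laws}
\begin{enumerate}
\item An element $\alpha\in\pi_n(A)$, $n\geq1$, gives the law $A\to A\cup_\alpha e^{n+1}$, which we also denote by $\alpha$. A space $S$ satisfies it if every map $A\to S$ kills $\alpha$. An equation between two parallel $n$-paths in the context $X^A$ is a law of this form, with $\alpha$ their difference.
\item If $A$ is a wedge of circles, then $\alpha\in\pi_1(A)$ is a word in a free group, and it is required to be a \textbf{group law} of all fundamental groups.
\item The Hopf map $\eta\in\pi_3(S^2)$ gives the law stating that the Eckmann--Hilton braiding of a $2$-loop with itself is trivial.
\item Two maps $f,g\colon K\to L$ of finite complexes give the inclusion of $L$ into their homotopy coequalizer. A space $S$ satisfies it if $uf\simeq ug$ for all $u\colon L\to S$.
\item A pointed finite complex $V$ gives the law $V\to\ast$. If $\C$ satisfies it, we say that $V$ is \textbf{null} in $\C$.
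\end{enumerate}
\end{examples}

\begin{lemma}\label{lem:null}
If $V$ is null in $\C$, then so is $V\wedge K$ for every pointed finite complex $K$, and $X\to X^V$ is an equivalence for all $X\in\C$. In particular, $\C$ is $N$-truncated if and only if $S^{N+1}$ is null.
\end{lemma}

\begin{proof}
For pointed $Z$, the space $\Map_*(K,\Gamma Z)$ is $\Gamma$ of a finite limit. Hence every pointed map from $V$ to it is freely nullhomotopic, and so nullhomotopic as a pointed map. This proves the first claim. Taking $K$ to be a sphere shows that $\Map_*(V,\Gamma Z)$ is contractible for every base point, so $\Gamma Z\simeq(\Gamma Z)^V$. Now take $Z=X^Y$ with $Y$ arbitrary.
\end{proof}

A space is \textbf{$p$-finite} if it is truncated, has finitely many components, and all its homotopy groups in positive degrees are finite $p$-groups.

\begin{examples}\leavevmode\label{ex:lccc}
\begin{enumerate}
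\item The $p$-finite spaces form a locally cartesian closed quasicategory. They are closed under finite limits, and under total spaces of fibrations with $p$-finite base and fibers. They are closed under dependent products because sections of a truncated fibration over a $p$-finite space can be computed on a finite skeleton. This quasicategory contains every $K(\bbF_p,i)$, so no $V$ with $\widetilde H_*(V;\bbF_p)\neq0$ is null in it.
\item A product of locally cartesian closed quasicategories is locally cartesian closed. It satisfies a law if and only if each factor does.
\end{enumerate}
\end{examples}

\subsection{Statement of the main theorem}

\begin{theorem}\label{thm:main}
Let $A$ be a simply connected finite complex and $\alpha\in\pi_n(A)$. The following are equivalent:
\begin{enumerate}
\item $\alpha$ has infinite order;
\item there is an $N$ such that every locally cartesian closed quasicategory satisfying $\alpha$ is $N$-truncated.
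\end{enumerate}
\end{theorem}

An $(n-1)$-truncated $\C$ satisfies every $\alpha\in\pi_n(A)$. In many cases this is the only way to satisfy $\alpha$. For simply connected $A$, call $\alpha$ \textbf{unimodular} if some class in $H^{n-1}(\Omega A;\bbZ)$ pulls back to a generator along the adjoint map $\widehat\alpha\colon S^{n-1}\to\Omega A$. Examples are the Hopf map $\eta$ and the iterated Whitehead products of distinct summands in a simply connected wedge of spheres.

\begin{theorem}\leavevmode\label{thm:sharp}
\begin{enumerate}
\item $\C$ satisfies a nontrivial group law if and only if it is $0$-truncated.
\item If $\alpha\in\pi_n(A)$ is unimodular, then $\C$ satisfies $\alpha$ if and only if it is $(n-1)$-truncated.
\end{enumerate}
\end{theorem}

For instance, simply connected homotopy types of strict $\omega$-groupoids are products of Eilenberg--Mac~Lane spaces \cite{Ara13}. So if all mapping spaces of $\C$ are modeled by strict $\omega$-groupoids, then $\C$ satisfies $\eta$ and is $2$-truncated (compare \cite{War11}).

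The $p$-primary form of the main theorem applies to all laws, with no connectivity hypothesis.

\begin{theorem}\label{thm:primary}
Let $j$ be a law and $p$ a prime. The following are equivalent:
\begin{enumerate}
\item some $p$-finite space does not satisfy $j$;
\item there is a pointed finite complex $V$ with $\widetilde H_*(V;\bbF_p)\neq0$ that is null in every locally cartesian closed quasicategory satisfying $j$.
\end{enumerate}
\end{theorem}

Nullity with respect to finite complexes is the unstable form of the chromatic filtration \cite{Bou94}. So a law that fails $p$-adically bounds the chromatic height of a model at $p$. We obtain the following completeness theorem.

\begin{corollary}\label{cor:complete}
The following are equivalent:
\begin{enumerate}
\item whenever $f,g\colon K\to L$ are maps of finite complexes, $L$ is simply connected, and $f^*\simeq g^*\colon X^L\to X^K$ for every $X\in\C$, we have $f\simeq g$;
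\item every finite complex that is null in $\C$ has trivial reduced homology.
\end{enumerate}
\end{corollary}

Dependent products are needed here. A nonzero stable quasicategory satisfies $\eta$ and is not truncated. The groupoids with abelian automorphism groups form a cartesian closed quasicategory with finite limits that satisfies the commutative law and is not $0$-truncated.

\section{Group laws}\label{sec:groups}

The case of group laws already shows the mechanism: dependent products build, out of one nontrivial loop, objects with arbitrarily complicated fundamental groups. These groups are iterated wreath products. We use type-theoretic notation for composites, dependent products, and diagonals in $\C$.

\begin{proposition}\label{prop:groups}
If $\C$ satisfies a nontrivial group law $w$, then $\C$ is $0$-truncated.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:null}, there are a pointed object $(X,x_0)$ and an element $g\neq1$ of $G=\pi_1\Gamma X$. Define maps $S_k\to Z_k$ by $S_0=Z_0=1$ and
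\[
Z_{k+1}=\sum_{z:Z_k}\big(S_k(z)\to X\big),\qquad
S_{k+1}(z,f)=\sum_{s:S_k(z)}\big(x_0=f(s)\big).
\]
The constant function at $x_0$ gives a section $e\colon Z_k\to Z_{k+1}$, and $e^*S_{k+1}\simeq S_k\times\Omega X$. These sections provide each $Z_k$ with a base point, over which the fiber of $S_k$ is $(\Omega X)^k$. Hence $\pi_1\Gamma Z_k$ acts on the set $G^k$ by monodromy.

For $l<i\leq k$, consider the shear of $G^k$ that replaces $g_i$ by $g_ig_l$ and fixes the other coordinates. We claim that each shear is induced by an element of $\pi_1\Gamma Z_k$. In passing from $k$ to $k+1$, the shears with $i\leq k$ are obtained by applying $e$. For $i=k+1$, note that the fiber of $Z_{k+1}\to Z_k$ over the base point is $X^{(\Omega X)^k}$. The $l$-th projection $(\Omega X)^k\to\Omega X$ is a loop at the base point of this fiber, and its monodromy is the required shear.

Let $\langle g\rangle\cong\bbZ/m$, where $m=0$ is allowed. The group generated by the shears preserves $\langle g\rangle^k$ and acts on it as the group $U_k(\bbZ/m)$ of unitriangular matrices. Choose a prime $p$ dividing $m$. Then $U_k(\bbF_p)$ is a subquotient of $\pi_1\Gamma Z_k$, so it satisfies $w$ for all $k$. But every finite $p$-group embeds in some $U_k(\bbF_p)$, and free groups are residually finite $p$-groups. This contradicts $w\neq1$.
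\end{proof}

\section{Acyclic factorizations}\label{sec:acyclic}

Fix a finite complex $A$. Given an object $X$, we would like a map from $A$ to an object of $\C$ whose fibers have no nonconstant maps to $X$. We shall achieve a version of this after passing to a reduced power of $\C$. For a presheaf $W$, write $X_W$ for $X\times W$ as an object over $W$. More generally, a subscript $W$ denotes pullback to $W$.

\begin{construction}\label{con:T}
Let $X,Z\in\C$ and let $\iota\colon A\to Z$ be a map in $\Psh(\C)$. Put $D=\iota_*X_A$, a presheaf over $Z$. The object $A$ over $Z$ is the colimit of the points $\iota(a)\colon1\to Z$. Therefore $D$ is the limit, over $a\in A$, of the exponentials of $X_Z$ by these points, and so it is representable.

Let $c\colon X_Z\to D$ be the unit of $\iota^*\dashv\iota_*$. Define $T_XZ\to Z$ as the fiber, over the identity, of
\[ c^*\colon\Hom_Z(D,X_Z)\longrightarrow\Hom_Z(X_Z,X_Z), \]
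where $\Hom_Z$ is the exponential over $Z$. Then $T_XZ\in\C$. A lift of a map $W\to Z$ to $T_XZ$ is a map $r\colon D_W\to X_W$ together with a homotopy $rc_W\simeq\mathrm{id}$. By the triangle identity, the counit $\varepsilon\colon D_A\to X_A$ is such a retraction. It defines a lift $\iota'\colon A\to T_XZ$ of $\iota$. \qed
\end{construction}

\begin{lemma}\label{lem:step}
Let $W\to T_XZ$ be a map in $\C$, and put $G=A\times_ZW$ and $G'=A\times_{T_XZ}W$. There is a map $r\colon X^G\to X^W$ such that:
\begin{enumerate}
\item the composite $X^W\to X^G\xrightarrow{r}X^W$ is homotopic to the identity;
\item the composite $X^G\xrightarrow{r}X^W\to X^{G'}$ is homotopic to restriction along $G'\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon G\to W$ and $g'\colon G'\to W$ be the projections. By the Beck--Chevalley condition, $D_W\simeq g_*X_G$. The map $W\to T_XZ$ provides a retraction $r\colon D_W\to X_W$ of the unit.

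We compare two maps $D_W\to g'_*X_{G'}$ by transposing them to maps $D_{G'}\to X_{G'}$. The restriction map transposes to the pullback of $\varepsilon$ along $G'\to A$. The composite of $r$ with the unit $X_W\to g'_*X_{G'}$ transposes to the pullback of $r$ along $g'$. These are the retractions classified by
\[ G'\to A\xrightarrow{\iota'}T_XZ\qquad\text{and}\qquad G'\to W\to T_XZ, \]
which are homotopic over $Z$ by the definition of $G'$. So the two maps are homotopic. Taking the dependent product along $W\to1$ gives the lemma.
\end{proof}

Let $\C^*$ be the \textbf{reduced power} of $\C$, that is, the colimit of the sequence of projections $\prod_{m\geq0}\C\to\prod_{m\geq1}\C\to\cdots$. Its objects are represented by sequences $(Y_m)$ defined for large $m$, and
\[ \Map\big((Y_m),(Z_m)\big)\simeq\colim_k\prod_{m\geq k}\Map(Y_m,Z_m). \]
This formula shows that $\C^*$ has finite limits and exponentials, computed termwise. Since a map from a finite complex to the colimit factors through some stage, the mapping spaces of $\C^*$ satisfy every law that $\C$ satisfies.

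\begin{proposition}\label{prop:acyclic}
For every $X\in\C^*$ there are an object $Z\in\C^*$, a presheaf $F\in\Psh(\C^*)$, and maps
\[ A\xrightarrow{\ \sigma\ }F\xrightarrow{\ \rho\ }A,\qquad q\colon F\to Z, \]
such that $\rho\sigma\simeq\mathrm{id}$ and, for every $W\to Z$ in $\C^*$, the map $X^W\to X^{F\times_ZW}$ is an equivalence.
\end{proposition}

\begin{proof}
Let $X=(X_m)$. Define $Z_{m,0}=1$ and $Z_{m,i+1}=T_{X_m}Z_{m,i}$, with the compatible maps from $A$ given by Construction~\ref{con:T}. We read these towers from the top down and set $Z^k=(Z_{m,m-k})_{m\geq k}$. This gives an infinite sequence
\[ A\longrightarrow Z^0\longrightarrow Z^1\longrightarrow Z^2\longrightarrow\cdots \]
in $\Psh(\C^*)$. Put $Z=Z^0$ and $F=\colim_k(A\times_{Z^k}Z)$. Let $\rho$ and $q$ be induced by the projections, and let $\sigma$ be the inclusion of the term $k=0$, which is $A$. Then $\rho\sigma\simeq\mathrm{id}$.

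Given $W\to Z$, put $G_k=A\times_{Z^k}W$, so that $X^{F\times_ZW}\simeq\lim_kX^{G_k}$. If $W^k_a$ is the fiber of $W\to Z^k$ over the image of $a\in A$, then
\[ X^{G_k}\simeq\lim_{a\in A}X^{W^k_a}. \]
This is a finite limit of exponentials in $\C^*$. Hence it is computed termwise, as are the maps $c_k\colon X^W\to X^{G_k}$ and $t_k\colon X^{G_{k+1}}\to X^{G_k}$. Applying Lemma~\ref{lem:step} termwise, we obtain $r_k\colon X^{G_{k+1}}\to X^W$ with $r_kc_{k+1}\simeq\mathrm{id}$ and $c_kr_k\simeq t_k$.

Consequently $\lim_kX^{G_k}$ is also the limit of
\[ \cdots\longrightarrow X^{G_2}\xrightarrow{r_1}X^W\xrightarrow{c_1}X^{G_1}\xrightarrow{r_0}X^W. \]
In the cofinal subtower formed by the copies of $X^W$, all maps are equivalences. Thus the composite $\lim_kX^{G_k}\to X^{G_1}\xrightarrow{r_0}X^W$ is an equivalence. Precomposing it with $X^W\to\lim_kX^{G_k}$ gives $r_0c_1\simeq\mathrm{id}$, which proves the claim.
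\end{proof}

\section{The ring spectrum associated with a law}\label{sec:ring}

We write $\bbS$ for the sphere spectrum, $\otimes$ for the smash product, and $\CAlg$ for the quasicategory of $E_\infty$-rings. A pointed finite complex $V$ is identified with its suspension spectrum, whose dual is $DV$. For $R\in\CAlg$ and a space $K$, let $R^K\in\CAlg$ be the limit of the constant diagram, that is, the ring of $R$-valued cochains on $K$.

\begin{definition}
An $E_\infty$-ring $R$ \textbf{satisfies} a law $j\colon A\to B$ if the unit map $\bbS^A\to R^A$ lifts, in $\CAlg$, along $j^*\colon R^B\to R^A$.
\end{definition}

If $R$ satisfies $j$, then so does every $R$-algebra. The zero ring satisfies every law, so the content of the next theorem lies in its second clause.

\begin{theorem}\label{thm:ring}
Suppose that $\C$ satisfies $j\colon A\to B$. Then there is an $E_\infty$-ring $R$ such that:
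\begin{enumerate}
\item $R$ satisfies $j$;
\item if $V$ is a pointed finite complex with $R\otimes V\simeq0$, then some suspension of $V$ is null in $\C$.
\end{enumerate}
In particular, $R\not\simeq0$ unless $\C$ is truncated.
\end{theorem}

\begin{proof}
List as $V_0,V_1,\ldots$, with repetitions if necessary, the homotopy types of pointed finite complexes no suspension of which is null in $\C$. If there are none, take $R=0$.

\emph{A spectrum object.} For $i\leq m$, choose a pointed object of $\C$ whose space of points receives an essential pointed map from $\Sigma^mV_i$. Let $Y_m$ be the product of these $m+1$ objects. The pointed objects
\[ E_r=(\Omega^{m-r}Y_m)_{m\geq r}\in\C^* \]
satisfy $\Omega E_{r+1}\simeq E_r$. They therefore define a presheaf of spectra $E$ on $\C^*$ with $\Omega^{\infty-r}E=E_r$. For each $i$, the chosen maps determine an essential pointed map $V_i\to\Gamma E_0$. Hence
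\begin{equation}\label{eq:nonzero}
E(1)\otimes DV_i\not\simeq0 .
\end{equation}

Every $E_r$ is a retract of $X=(\prod_{i\leq m}\Omega^iY_m)_m$. Apply Proposition~\ref{prop:acyclic} to this $X$, obtaining $Z$, $F$, $\sigma$, $\rho$, and $q$. Taking $W=Z$ and passing to retracts, we find that $q^*\colon E_r^Z\to E_r^F$ is an equivalence for all $r$.

\emph{Localization.} Presheaves of spectra on $\C^*$ form a presentable stable quasicategory, which is symmetric monoidal under the pointwise smash product. We extend each such presheaf $M$ to a limit-preserving functor on $\Psh(\C^*)^\op$. Call $M$ \emph{local} if
\[ M(Z\times Y)\longrightarrow M(F\times Y) \]
is an equivalence for all $Y\in\C^*$. By the previous paragraph, $E$ is local.

The local objects are those that are local for the set of all shifts of the maps $\Sigma^\infty_+(q\times Y)$, so they form a reflective subcategory. This set is closed under smashing with the generators $\Sigma^i\Sigma^\infty_+Y'$, for $Y'\in\C^*$ and $i\in\bbZ$. Hence the localization is compatible with the symmetric monoidal structure \cite[Prop.~2.2.1.9]{Lur17}. It follows that the localization $\cR$ of the unit is a presheaf of $E_\infty$-rings, and that every local object is an $\cR$-module. We regard $\cR$ as a limit-preserving functor $\Psh(\C^*)^\op\to\CAlg$ and put $R=\cR(1)$. Then $\cR(K)\simeq R^K$ for every space $K$.

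\emph{Proof of (1).} The space $\Gamma Z$ satisfies $j$, so there is $b\colon B\to Z$ with $bj\simeq q\sigma$. Since $\cR$ is local, $q^*\colon\cR(Z)\to\cR(F)$ is an equivalence. Consider the map of $E_\infty$-rings
\[ \bbS^A\longrightarrow\cR(A)\xrightarrow{\ \rho^*\ }\cR(F)\xrightarrow{(q^*)^{-1}}\cR(Z)\xrightarrow{\ b^*\ }\cR(B)\simeq R^B . \]
We have $j^*b^*(q^*)^{-1}\rho^*\simeq\sigma^*\rho^*\simeq\mathrm{id}$, so this map is a lift of the unit.

\emph{Proof of (2).} Suppose that $R\otimes V\simeq0$. Since $E(1)$ is an $R$-module, $E(1)\otimes V\simeq0$. Since $DV$ is a retract of $DV\otimes V\otimes DV$, also $E(1)\otimes DV\simeq0$. By \eqref{eq:nonzero}, $V$ is not one of the $V_i$.

The last assertion is the case $V=S^0$ of (2), together with Lemma~\ref{lem:null}.
\end{proof}

\section{Laws satisfied by ring spectra}\label{sec:detect}

This section is independent of $\C$. We identify a field with its Eilenberg--Mac~Lane spectrum. We write $K(h)$, $0\leq h\leq\infty$, for the Morava $K$-theories at $p$, with $K(0)=\bbQ$ and $K(\infty)=\bbF_p$. The next two theorems collect the results that we quote.

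\begin{theorem}\leavevmode\label{thm:stable}
\begin{enumerate}
\item If $R$ is a nonzero $E_\infty$-ring, then $R\otimes k\not\simeq0$ for $k=\bbQ$ or for $k=\bbF_p$ with some prime $p$ \cite[Thm.~B, applied to the unit]{MNN15}.
\item A $p$-local ring spectrum that is $K(h)$-acyclic for all $0\leq h\leq\infty$ is zero \cite[Thm.~3]{HS98}.
\item For each $h_0\geq1$, there is a pointed finite complex whose reduced homology is nonzero and $p$-power torsion, and which is $K(h)$-acyclic for $h<h_0$ \cite{Mit85}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:unstable}
The functor $P\mapsto\bbF_p^P$ takes finite limits of $p$-finite spaces to finite colimits of $E_\infty$-algebras over $\bbF_p$ \cite{Dwy74}, \cite[\S1.1]{Lur11}. Moreover, let $P$ be a connected nilpotent space with finitely generated homotopy groups.
\begin{enumerate}
\item The canonical map $P\to\Map_{\CAlg_\bbQ}(\bbQ^P,\bbQ)$ is a rationalization. In particular, it kills only torsion elements of $\pi_nP$ \cite{Sul77,BG76}.
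\item For every prime $p$, an element of infinite order in $\pi_nP$ has nontrivial image under some map from $P$ to a $p$-finite space \cite[Ch.~VI]{BK72}.
\item Suppose that $P$ is simply connected. Two maps from a finite complex to $P$ are homotopic if they become homotopic after composition with every map from $P$ to a $p$-finite space, for every $p$ \cite[\S3]{Sul74}.
\end{enumerate}
\end{theorem}

The first assertion is the convergence of the Eilenberg--Moore spectral sequence, which applies because a finite $p$-group acts nilpotently on every finite-dimensional $\bbF_p$-vector space. Part (2) holds because the $p$-completion of $P$ is the limit of a tower of $p$-finite spaces, and its homotopy groups are the $p$-adic completions of those of $P$.

Let $k$ be a prime field and $R$ an $E_\infty$-algebra over $k$. For a space $P$, put
\[ P(R)=\Map_{\CAlg_k}(k^P,R). \]
Evaluation at points defines a map $\theta\colon P\to P(R)$, natural in $P$ and $R$. A map $K\to P(R)$ is the same as a map of $k$-algebras $k^P\to R^K$.

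\begin{lemma}\label{lem:extend}
If $R$ satisfies $j\colon A\to B$, then for every $u\colon A\to P$, the map $\theta u\colon A\to P(R)$ extends along $j$.
\end{lemma}

\begin{proof}
Since $A$ is finite, $k\otimes\bbS^A\simeq k^A$. So the given lift $\bbS^A\to R^B$ induces a map of $k$-algebras $k^A\to R^B$ lifting $k^A\to R^A$. Precompose it with $u^*\colon k^P\to k^A$.
\end{proof}

\begin{proposition}\label{prop:modp}
If a nonzero $E_\infty$-algebra $R$ over $\bbF_p$ satisfies $j\colon A\to B$, then every $p$-finite space satisfies $j$.
\end{proposition}

\begin{proof}
Let $u\colon A\to P$ with $P$ a $p$-finite space, and let $T$ be the fiber of $P^B\to P^A$ over $u$. By Theorem~\ref{thm:unstable}, the functor $P\mapsto P(R)$ preserves finite limits of $p$-finite spaces, and these include cotensors by $A$ and $B$. Hence $T(R)$ is the fiber of $P(R)^B\to P(R)^A$ over $\theta u$, which is nonempty by Lemma~\ref{lem:extend}. If $T$ were empty, then $\bbF_p^T$ would be the zero ring, which has no map to $R$. So $T$ is nonempty.
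\end{proof}

\begin{proposition}\label{prop:rational}
Suppose that a nonzero $E_\infty$-algebra $R$ over $\bbQ$ satisfies $\alpha\in\pi_n(A)$. Let $u\colon A\to P$ be a map to a connected nilpotent space with finitely generated homotopy groups. Then $u_*\alpha$ has finite order.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extend}, $u_*\alpha$ is killed by $P\to P(\bbQ)\to P(R)$. By Theorem~\ref{thm:unstable}(1), it is enough to show that $\pi_nP(\bbQ)\to\pi_nP(R)$ has trivial kernel.

The base point of $P$ gives an augmentation of $\Lambda=\bbQ^P$. The group $\pi_nP(R)$ is the set of homotopy classes of lifts of $\Lambda\to\bbQ\to R$ along $R^{S^n}\to R$. Spheres are rationally formal, so $\bbQ^{S^n}$ is the trivial square-zero extension $\bbQ\oplus\Sigma^{-n}\bbQ$. Thus $R^{S^n}\simeq R\oplus\Sigma^{-n}R$, naturally in $R$, and the lifts are derivations. Writing $L_\Lambda$ for the cotangent complex, we obtain a natural bijection of pointed sets
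\[ \pi_nP(R)\cong\pi_0\Map_\bbQ(\bbQ\otimes_\Lambda L_\Lambda,\Sigma^{-n}R), \]
where the maps on the right are $\bbQ$-linear. As $R\not\simeq0$, the unit $\bbQ\to R$ has a $\bbQ$-linear retraction. This proves the claim.
\end{proof}

We also need a standard consequence of the nilpotence theorem.

\begin{lemma}\label{lem:finite-acyclic}
Let $R$ be an $E_\infty$-ring with $R\otimes\bbF_p\simeq0$. Then $R\otimes V\simeq0$ for some pointed finite complex $V$ with $\widetilde H_*(V;\bbF_p)\neq0$.
\end{lemma}

\begin{proof}
Write $\bbF_p$ as a filtered colimit of finite spectra under $\bbS$. For one of them, say $e\colon\bbS\to W$, the element $1\otimes e\in\pi_0(R\otimes W)$ vanishes. The map $e$ is nonzero on mod $p$ homology. For $h$ at least some $h_0\geq1$, the Atiyah--Hirzebruch spectral sequence for $K(h)_*W$ collapses for degree reasons. So $K(h)\otimes e$ is nonzero on homotopy groups, and hence is a split monomorphism. Then $K(h)_*R\to K(h)_*(R\otimes W)$ is injective and kills $1$, whence $K(h)\otimes R\simeq0$ for $h\geq h_0$.

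Choose $V$ as in Theorem~\ref{thm:stable}(3) for this $h_0$. The ring spectrum $R\otimes V\otimes DV$ is $p$-local and $K(h)$-acyclic for all $0\leq h\leq\infty$, so it is zero by Theorem~\ref{thm:stable}(2). Finally, $R\otimes V$ is a retract of $R\otimes V\otimes DV\otimes V$.
\end{proof}

\section{Laws force truncation}\label{sec:proof}

We now combine the two preceding sections. The main implication holds somewhat more generally than stated in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Let $A$ be a finite complex and $\alpha\in\pi_n(A)$. Suppose that $u_*\alpha$ has infinite order for some map $u\colon A\to P$ to a connected nilpotent space with finitely generated homotopy groups. Then there is an $N$ such that every locally cartesian closed quasicategory satisfying $\alpha$ is $N$-truncated.
\end{theorem}

\begin{proof}
Suppose that $\C$ satisfies $\alpha$ and is not truncated. By Theorem~\ref{thm:ring}, some nonzero $E_\infty$-ring $R$ satisfies $\alpha$. By Theorem~\ref{thm:stable}(1), $R\otimes k$ is nonzero for some prime field $k$, and it satisfies $\alpha$ as well. The case $k=\bbQ$ contradicts Proposition~\ref{prop:rational}. If $k=\bbF_p$, then by Proposition~\ref{prop:modp} every map from $A$ to a $p$-finite space kills $\alpha$, contradicting Theorem~\ref{thm:unstable}(2).

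Hence every $\C$ satisfying $\alpha$ is truncated. If there were no uniform bound, a product of examples with unbounded truncation levels would satisfy $\alpha$ without being truncated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The homotopy groups of a simply connected finite complex are finitely generated, so (1) implies (2) by Theorem~\ref{thm:general} with $u=\mathrm{id}$. If $\alpha$ has finite order, choose a prime $p$ not dividing that order. The quasicategory of $p$-finite spaces then satisfies $\alpha$ and is not truncated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primary}]
Assume (1), and let $\C$ satisfy $j$. Take $R$ from Theorem~\ref{thm:ring}. Then $R\otimes\bbF_p\simeq0$ by Proposition~\ref{prop:modp}. By Lemma~\ref{lem:finite-acyclic} and Theorem~\ref{thm:ring}(2), some $V$ with $\widetilde H_*(V;\bbF_p)\neq0$ is null in $\C$. If no single $V$ worked for all $\C$, we could choose a counterexample for each homotopy type $V$, and their product would contradict what we have just shown. This proves (2).

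If (1) fails, then the quasicategory of $p$-finite spaces satisfies $j$, and (2) fails by Examples~\ref{ex:lccc}(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
Assume (2), and let $f$ and $g$ be as in (1). Applying $\Gamma$ shows that $\C$ satisfies the law of Examples~\ref{ex:laws}(4). By Theorem~\ref{thm:primary}, so does every $p$-finite space, for every $p$. Hence $f\simeq g$ by Theorem~\ref{thm:unstable}(3).

Conversely, suppose that $V$ is null and has nonzero reduced homology. Then $L=\Sigma^2V$ is simply connected and not contractible. By Lemma~\ref{lem:null}, $X\simeq X^L$ for all $X$. So the identity of $L$ and the constant map induce homotopic endomorphisms of $X^L$, and (1) fails.
\end{proof}

It remains to find the exact truncation level in the unimodular case. We first arrange for the relevant homotopy class to live in a group object.

\begin{lemma}\label{lem:group-object}
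Let $n\geq1$, and let $Y\in\C$ be a pointed $n$-truncated object with $\pi_n\Gamma Y\neq0$. Then there is an $n$-truncated group object $X\in\C$ with $\pi_n\Gamma X\neq0$.
\end{lemma}

\begin{proof}
As $Y$ is $n$-truncated, the presheaf $M=Y^{K(\bbZ,n)}$ is equivalent to $Y^{S^n}$, so it is an $n$-truncated object of $\C$. Let $X\subseteq M^M$ be its object of automorphisms, which is constructed in $\C$ as the object of bi-invertible maps. Translation defines a pointed map $K(\bbZ,n)\to\Gamma X$. A nonzero element of $\pi_n\Gamma Y$ gives a point $s\colon K(\bbZ,n)\to\Gamma Y$ of $M$. Evaluating at $s$ and then at $0\in K(\bbZ,n)$ gives a map $\Gamma X\to\Gamma Y$, whose composite with $K(\bbZ,n)\to\Gamma X$ is $s$. Hence $\pi_n\Gamma X\neq0$.
\end{proof}

\begin{proposition}\label{prop:unimodular}
Suppose that $\C$ satisfies a unimodular $\alpha\in\pi_n(A)$. Then $\pi_n\Gamma X=0$ for every $n$-truncated group object $X\in\C$.
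\end{proposition}

\begin{proof}
We regard $X$ as an object of $\C^*$ through the constant sequence. This operation is injective on $\pi_n\Gamma X$, so we may work in $\Psh(\C^*)$. Apply Proposition~\ref{prop:acyclic} to $X$. Let $a_0$ be the base point of $A$, and let $G$ be the fiber of $q\colon F\to Z$ over $q\sigma(a_0)$, pointed by $\sigma(a_0)$. Then $X\simeq X^G$, so $\Map_*(G,X)$ is contractible. Since $\Gamma Z$ satisfies $\alpha$, the class $\sigma_*\alpha$ lifts to $\pi_n\Gamma G$. Thus $\alpha$ lifts along the pointed map $G\to A$ induced by $\rho$.

For $a\in A$, let $G_a$ and $I_a$ be the fibers over $a$ of $G\to A$ and of $a_0\colon1\to A$. The base point of $G$ gives maps $I_a\to G_a$, whose colimit over $a\in A$ is $1\to G$. Let $Q_a$ be the cofiber of $I_a\to G_a$, and put $M_a=\Map_*(Q_a,X)$. Then
\[ \lim_{a\in A}M_a\simeq\Map_*(G,X)\simeq\ast. \]
Each $M_a$ is a truncated grouplike $H$-space. If $M_{a_0}$ were not contractible, there would be a largest $k\geq0$ with $\pi_kM_{a_0}$ nontrivial. The spaces $\Omega^kM_a$ would then form a local system of sets on $A$. As $A$ is simply connected, its limit would be $\pi_kM_{a_0}$, a contradiction. So every pointed map $Q_{a_0}\to X$ is nullhomotopic.

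We have $I_{a_0}=\Omega A$. Because $\alpha$ lifts to $G$, the composite
\[ S^{n-1}\xrightarrow{\ \widehat\alpha\ }\Omega A\longrightarrow G_{a_0} \]
is nullhomotopic. Hence $\Sigma\widehat\alpha\colon S^n\to\Sigma\Omega A$ factors through the connecting map $Q_{a_0}\to\Sigma\Omega A$. It follows that every pointed map $\Sigma\Omega A\to X$ kills $\Sigma\widehat\alpha$.

By unimodularity, there is a map $\Sigma\Omega A\to K(\bbZ,n)$ taking $\Sigma\widehat\alpha$ to a generator. Since $X$ is $n$-truncated, every element of $\pi_n\Gamma X$ is the image of that generator under a map $K(\bbZ,n)\to X$. Therefore $\pi_n\Gamma X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The ``if'' directions are clear, and (1) is Proposition~\ref{prop:groups}. For (2), a unimodular $\alpha$ has infinite order, so a $\C$ satisfying it is truncated by Theorem~\ref{thm:main}. Suppose that the least $N$ for which $\C$ is $N$-truncated is at least $n$. Then $\pi_N\Gamma Y\neq0$ for some pointed object $Y$, and $\Omega^{N-n}Y$ is $n$-truncated with nonzero $\pi_n$. This contradicts Lemma~\ref{lem:group-object} and Proposition~\ref{prop:unimodular}.
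\end{proof}

\begin{remark}
Two questions remain open. The proof of Theorem~\ref{thm:main} gives no explicit value of $N$, and we do not know whether $N=n-1$ always suffices. The basic test case is a multiple of the generator of $\pi_n(S^n)$ for $n\geq2$. Also, for complexes $A$ that are not simply connected, Theorem~\ref{thm:general} gives only a sufficient condition for a law to force truncation.
\end{remark}

\end{document}
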